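\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\inv}{^{-1}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\rrr}{\mathbf{d}}
\newcommand{\tG}{\tilde{\G}}
\newcommand{\tGa}{\tilde{\Gamma}}
\newcommand{\tU}{\tilde{\U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
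\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Pseudo-analytic covers of modular curves:\\ classification and a positivity axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\bpk {\bf Motivation and background.}
Zilber's programme on analytic covers asks whether the cover of a complex variety is determined by its cardinality and by a list of algebraic properties written in $L_{\omega_1,\omega}$. For the multiplicative group and for elliptic curves the answer rests on two arithmetic inputs: the Galois action on torsion points, and Kummer theory for the other points. See \cite{BV} for a survey.

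For modular curves, Serre's open image theorem replaces Kummer theory, and the special (CM) points replace torsion. Daw and Harris \cite{DH} proved categoricity for modular and Shimura curves in a language that names the Hecke operators and the values at all special points. Eterovi\'c \cite{Et} studied Shimura varieties of higher dimension, and Baldwin and Nagloo \cite{BN} treated non-arithmetic Fuchsian groups. Zilber \cite{Zo} attached categorical classes to covers of general curves, using an o-minimal expansion of the reals.
\epk

\bpk {\bf The setting.}
Daw and Zilber \cite{DZ} consider the whole tower
$$j_n:\HH\to\Y(n),\qquad n\ge1,$$
over $\Q$, with no special value named. Their structures consist of a field $\F$, a set $\U$ with maps $j_n:\U\to\Y(n)(\F)$, and a group $\G\cong\GL_2^+(\Q)$ acting on $\U$. Only diagonal elements of $\G$ have names. They give axioms $\Sigma$ for such structures, recalled in \ref{axioms}.

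The categoricity statement in their Main Theorem is that every model of $\Sigma$ satisfies some $L_{\omega_1,\omega}$-sentence $\Theta$ for which $\Sigma\,\&\,\Theta$ is categorical in uncountable cardinals. This $\Theta$ is read off from the model: it lists all the algebraic relations between its special points.

Three questions remain, and to our knowledge the works above do not answer them. Is $\Theta$ needed? If so, what are the models of $\Sigma$? Can the complex structure be singled out without a list of its special values? We answer all three.
\epk

\bpk\label{Omega}
The models are governed by the following compact abelian group. Fix $\bar\Q\subset\C$, let $K$ run through the imaginary quadratic fields, and put
$$\cG=\Gal(\bar\Q/\Q\ab),\qquad A_K=\Gal(K\ab/\Q\ab),$$
$$\Omega=\mathrm{coker}\Big(\cG\longrightarrow\prod_K A_K\Big).$$
Thus $\Omega$ measures the dependence between the fields $K\ab$.

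For finitely many $K$ with independent square roots, the image of $\cG$ in the corresponding product has finite index \cite{DZ2}. Rosen and Silverman \cite{RS} and K\"uhne \cite{Ku} showed that the overlap between class fields of distinct quadratic fields is $2$-primary, with exponent bounded in terms of the number of fields. We need all the fields at once, and we determine $\Omega$ completely.
\epk

\bpk
The axiom that will replace $\Theta$ comes from a simple observation. A non-zero modular function with non-negative Fourier coefficients has no zero on the imaginary axis, and the same holds in several variables.

Call $u\in\U$ {\bf imaginary} if it is fixed by an antidiagonal element of $\G$. Let $\Pos$ be the following scheme of universal first-order sentences (see \ref{pos}):
\begin{quote}
if $f$ is a non-zero regular function on $\Y(n)^m$ with non-negative rational Fourier coefficients, then $f(j_n(u_1),\ldots,j_n(u_m))\neq0$ for all imaginary $u_1,\ldots,u_m$.
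\end{quote}

{\bf Main Theorem.} {\em
\begin{itemize}
\item[{\rm A.}] The complex structure satisfies $\Sigma\,\&\,\Pos$. This theory has exactly one model, up to isomorphism, for each transcendence degree of $\F$. In particular, it is categorical in every uncountable cardinal.

\item[{\rm B.}] The models of $\Sigma$ are classified by the transcendence degree of $\F$ together with an unordered pair $\{\omega,\omega\inv\}\subset\Omega$, and all values of these two invariants occur. Two models of equal transcendence degree are isomorphic if and only if they are elementarily equivalent.

\item[{\rm C.}] As a topological group,
$$\Omega\cong\prod_{k\ge1}(\Z/2^k\Z)^{\N}.$$
Hence $\Sigma$ alone has exactly $2^{\aleph_0}$ models in every infinite cardinal.

\item[{\rm D.}] Neither $n$ nor $m$ can be bounded in $\Pos$. Any sentence that mentions only finitely many $j_n$ and holds in a model of $\Sigma$ holds in $2^{\aleph_0}$ non-isomorphic models of $\Sigma$ with the same field. For each $r$, the instances of $\Pos$ with $m\le r$ hold in $2^{\aleph_0}$ non-isomorphic models of $\Sigma$ in every infinite cardinal.
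\end{itemize}}

The proof does not use the Main Theorem of \cite{DZ} or the theory of quasiminimal classes. As in \cite{DH}, we use open image theorems to run a back-and-forth argument. We then pass to fields of arbitrary size by a commutator argument in the Galois group. Parts B and C are proved in Sections \ref{s5} and \ref{s6}, and parts A and D in Section \ref{s7}.
\epk

\section{Groups acting on the cover}

\bpk {\bf Notation.}
Let $\G=\GL_2^+(\Q)$ and $\Gamma=\SL_2(\Z)$, with principal congruence subgroups $\Gamma(n)$. Let $\ZZ=\Q^\times$ be the centre of $\G$, and $\E$ the set of elliptic elements of $\G$. Put
$$\sss=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\ttt=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\rrr_r=\begin{pmatrix}r&0\\0&1\end{pmatrix},\quad
\rrr'_r=\begin{pmatrix}1&0\\0&r\end{pmatrix}.$$
The elements $\sss$, $\ttt$ and $\rrr_r$ ($r\in\Q_+$) generate $\G$. A matrix $g$ is antidiagonal if and only if $g\rrr_2=\rrr'_2g$. Write
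$$\G_*=(\G,\Gamma,\E,(\rrr_r,\rrr'_r)_{r\in\Q_+}).$$

The adelic counterparts of these groups are
$$\tG=\{g\in\GL_2(\A_f):\det g\in\Q_+\},\qquad \tGa=\SL_2(\hat\Z),$$
and the kernels $\tGa(n)\subseteq\tGa$ of reduction modulo $n$. By strong approximation,
\be\label{sa}\tG=\tGa(n)\cdot\G,\qquad \tGa(n)\cap\G=\Gamma(n).\ee
For $\mu\in\hat\Z^\times$ we write $g^\mu=\rrr_\mu g\rrr_\mu\inv=(\rrr'_\mu)\inv g\rrr'_\mu$.
\epk

The next statement is a variant of Lemma 3.13 of \cite{DZ}.

\bpk\label{rigid} {\bf Lemma.} {\em Let $\rho:\G\to\tG/\ZZ$ be a homomorphism which is trivial on $\ZZ$, sends each $\rrr_r$ to its own class, and maps $\Gamma$ into the image of $\tGa$. Then there is $\mu\in\hat\Z^\times$ with $\rho(g)=g^\mu\ZZ$ for all $g$.}

{\bf Proof.} Lift $\rho(\sss),\rho(\ttt)$ to $S,T\in\tGa$. From $\rrr_2\ttt\rrr_2\inv=\ttt^2$ we get $\rrr_2T\rrr_2\inv=\pm T^2$. After changing the sign of $T$ if necessary,
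$$\rrr_2T\rrr_2\inv=T^2=xT-I,\qquad T=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad x=a+d.$$
Taking traces gives $x=x^2-2$, so at each prime $x$ is $2$ or $-1$. In both cases $c/2=xc$ gives $c=0$. Also $(x-1)a=(x-1)d=1$, and $ad=1$ excludes $x=-1$. So $a=d=1$.

Next, $S\rrr_2S\inv$ is a rational multiple of $\rrr'_2$ with the same trace, hence equals $\rrr'_2$. So $S$ is antidiagonal, that is, $S=\sss^\mu$ for some $\mu\in\hat\Z^\times$. Since $(\sss\ttt)^3=-I$, we can choose the sign of $S$ so that $(ST)^3=-I$. The trace of $ST$ is $y=b/\mu$, and
$$(ST)^3=(y^2-1)ST-yI.$$
The upper right entry of $ST$ is a unit, so $y^2=1$, and then $y=1$. Thus $b=\mu$ and $T=\rrr_\mu\ttt\rrr_\mu\inv$. The formula now holds on generators. $\Box$
\epk

\bpk\label{aut} {\bf Corollary.} {\em The automorphisms of $\G_*$ are the maps $g\mapsto g^\mu$ with $\mu=\pm1$. In particular, they preserve every $\Gamma(n)$.}

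{\bf Proof.} For an automorphism $\psi$, the lemma gives $\psi(g)\in g^\mu\ZZ$. Taking $g=\ttt$ shows that $\mu$ is rational, so $\mu=\pm1$. The homomorphism $g\mapsto\psi(g)(g^\mu)\inv\in\ZZ$ is trivial on the perfect group $\SL_2(\Q)$ and on the $\rrr_r$, hence on $\G$. $\Box$
\epk

\section{The projective limit and its special points}

\bpk {\bf The curves.}
Let $q=e^{2\pi i\tau}$. Let $\cR_n$ be the ring of $\Gamma(n)$-invariant holomorphic functions on $\HH$ which are meromorphic at the cusps and have Fourier expansion in $\Q((q^{1/n}))$. Then $\Y(n)=\mathrm{Spec}\,\cR_n$ is a model of $\Gamma(n)\backslash\HH$ over $\Q$. We write $j=j_1$.

In \cite{DZ,DZ2} the $\Q$-structure is obtained by dividing the canonical model by a diagonal copy of $\hat\Z^\times$. Depending on the sign convention for canonical models, this gives our $\Q$-structure or its transform under $\sss$. Passing between the two only exchanges the names $\rrr_r$ and $\rrr'_r$, and does not affect $\Sigma$.

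For an algebraically closed field $\F$ of characteristic zero, put
$$\cR=\bigcup_n\cR_n,\qquad \cO=\Q\ab\otimes_\Q\cR,\qquad \mathrm S_\F=\mathrm{Hom}(\cO,\F).$$
We write $f(u)$ for the value of $f\in\cO$ at $u\in\mathrm S_\F$. All these values are algebraic over $\Q(j(u))$. Restriction to $\cR_n$ defines $j_n:\mathrm S_\F\to\Y(n)(\F)$.

Once an embedding $\bar\Q\subseteq\F$ is chosen, the $\Q\ab$-linear points of $\mathrm S_\F$ form the subset
$$\tU_\F=\varprojlim\Y(n)(\F).$$
Evaluation of functions embeds $\HH$ in $\tU_\C$.
\epk

\bpk\label{facts} {\bf The adelic action.}
For $K=\Q(\sqrt{-D})$, with $D>0$ square-free, put
$$e_K=\sss\rrr'_D=\begin{pmatrix}0&-D\\1&0\end{pmatrix},\qquad\tau_K=\sqrt{-D}\in\HH.$$
We identify $K$ with $\Q[e_K]$, and its finite ideles with $\A_f[e_K]^\times$. We use the following classical facts; see \cite[Ch.~6, especially Theorems 6.23 and 6.31]{Sh} and, for (c), \cite[\S3]{De1}.

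\medskip
(a) The group $\GL_2(\A_f)$ acts on the ring $\cO$ on the right. An element $g\in\G$ acts by $f\mapsto f\circ g$. For $\mu\in\hat\Z^\times$, the matrix $\rrr'_\mu$ fixes $\cR$ and raises roots of unity to the power $\mu$. The subgroup fixing $\Q\ab$ is $\tG$. An element $\kappa\in\GL_2(\hat\Z)$ sends the Fricke function
$$f_v=\frac{g_2g_3}{\Delta}\,\wp(v_1\tau+v_2;\Z\tau+\Z),\qquad 0\ne v\in(\Q/\Z)^2,$$
to $f_{v\kappa}$. The resulting left action on $\mathrm S_\F$ commutes with $\Aut\,\F$, and $\tG$ preserves $\tU_\F$.

\medskip
(b) The map $j_n:\tU_\F\to\Y(n)(\F)$ is onto, and its fibres are the $\tGa(n)$-orbits.

\medskip
(c) The set $\mathrm S_\F$ classifies elliptic curves over $\F$, up to isogeny, with a basis of the rational adelic Tate module. So the $\tG$-orbits in $\tU_\F$ are the isogeny classes. The stabiliser of a point is the multiplicative group of a subfield of $\mathrm M_2(\A_f)$ isomorphic to the endomorphism algebra of its curve. The point is {\bf special} if this subfield is not $\Q$. The special points form the distinct orbits $\tG\tau_K$, and the stabiliser of $\tau_K$ is $K^\times$.

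\medskip
(d) (Shimura reciprocity.) The point $\tau_K$ takes its values in $K\ab$. The Artin map $y\mapsto[y,K]$ identifies $\A_f[e_K]^\times/K^\times$ with $\Gal(K\ab/K)$, and
$$[y,K]\,\tau_K=y\inv\tau_K.$$
In particular, $[y,K]\in A_K$ if and only if $\det y=y\bar y\in\Q_+$.
\epk

\bpk\label{curves} {\bf Special curves.}
For $g\in\G$ and $\mu\in\hat\Z^\times$ let
$$C^\mu_{g,n}=\{\la j_n(u),j_n(g^\mu u)\ra:u\in\tU_\F\}\subset\Y(n)^2.$$
Suppose the embedding of $\bar\Q$ in $\F$ is changed by an automorphism acting as $\lambda$ on roots of unity. Then $\rrr'_\lambda$ carries the old $\tU_\F$ to the new one, commutes with the $j_n$, and turns the action of $g^\lambda$ into that of $g$. So a change of embedding only shifts the index $\mu$, and every shift occurs.

For $u,v\in\tU_\F$ we have
\be\label{graph}\bigwedge_n\ \la j_n(u),j_n(v)\ra\in C^\mu_{g,n}\iff v=g^\mu u.\ee
Indeed, put $h=g^\mu$. The left side says that $v\in\tGa(n)h\tGa(n)u$ for all $n$. Given $m$, take a multiple $n$ of $m$ with $h\tGa(n)h\inv\subseteq\tGa(m)$. Then $j_m(v)=j_m(hu)$. The converse is immediate.
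\epk

Let $\mathsf c$ denote complex conjugation and $\varepsilon_K$ the quadratic character of $K$.

\bpk\label{fix} {\bf Lemma.} {\em The map $x\mapsto x\tau_K$ is a bijection from $A_K$ onto the set of fixed points of $e_K$ in $\tU_\F$. For $x\in A_K$ and $\sigma\in\Gal(\bar\Q/\Q)$,}
\be\label{conj}\sigma x\sigma\inv=x^{\varepsilon_K(\sigma)},\qquad \rrr'_{-1}\mathsf c\,(x\tau_K)=x\inv\tau_K.\ee

{\bf Proof.} Each $x\tau_K$ is fixed by $e_K$, and the map is injective by \ref{facts}(c),(d).

Let $u$ be any fixed point. By \ref{facts}(c), $u=h\tau_K$ with $h\in\tG$. Then $h\inv e_Kh$ lies in $K^\times$ and has square $-D$, so it equals $\pm e_K$. Suppose the sign is minus. Then $h\rrr_{-1}$ commutes with $e_K$, so it is a finite idele of $K$. Its norm $-\det h$ is a negative rational number which is a local norm from $K$ at every finite prime. This contradicts the product formula for Hilbert symbols. So the sign is plus, $h$ is a finite idele of $K$ with norm in $\Q_+$, and $u=[h\inv,K]\tau_K\in A_K\tau_K$.

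Conjugation by $\sigma$ sends $[y,K]$ to $[\sigma y,K]$, and $[\bar y,K]=[y,K]\inv$ when $y\bar y\in\Q_+$. This gives the first formula. The functions in $\cR$ are real on the imaginary axis, so $\mathsf c\tau_K=\rrr'_{-1}\tau_K$. Hence $\mathsf cx\tau_K=x\inv\mathsf c\tau_K=\rrr'_{-1}x\inv\tau_K$, which is the second formula. $\Box$
\epk

\section{The axioms and their models}

\bpk\label{axioms} {\bf Axioms.}
The language has a group sort with the structure of $\G_*$, a sort $\U$ on which the group acts, a field sort $\F$, and symbols for the maps $j_n$. The system $\Sigma$ of \cite[4.1]{DZ} consists of the following statements.

\begin{itemize}
\item[($\Sigma$1)] The group sort is isomorphic to $\G_*$. (By \ref{aut}, its subgroups $\Gamma(n)$ are then well defined.)
\item[($\Sigma$2)] Central elements act trivially, elements of $\E$ have exactly one fixed point, and all other elements have none.
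\item[($\Sigma$3)] $j_n(u)=j_n(v)$ if and only if $v\in\Gamma(n)u$.
\item[($\Sigma$4)] $\F$ is algebraically closed of characteristic zero. The maps $j_n:\U\to\Y(n)(\F)$ are onto and commute with the projections $\Y(n)\to\Y(m)$, $m\mid n$.
\item[($\Sigma$5)] For each $g$ in the group sort there are $h\in\GL_2^+(\Q)$ and $\mu\in\hat\Z^\times$ such that $j_n(\mathrm{graph}\,g)=C^\mu_{h,n}$ for all $n$. For $g=\rrr_r$ this holds with $h=\rrr_r$.
\item[($\Sigma$6)] For all $h,\mu,u,v$: we have $\la j_n(u),j_n(v)\ra\in C^\mu_{h,n}$ for all $n$ if and only if $v=gu$ for some $g$ with $j_n(\mathrm{graph}\,g)=C^\mu_{h,n}$ for all $n$.
\end{itemize}

The fibres of $j$ are countable, so a model has the same cardinality as its field.
\epk

\bpk {\bf Definition.}
A {\bf transversal} of a $\tG$-stable set $\cC\subseteq\tU_\F$ is a subset of $\cC$ meeting each $\tG$-orbit of $\cC$ in exactly one $\G$-orbit. A {\bf cover} over $\F$ is a transversal of $\tU_\F$ in which every $e_K$ has a fixed point. We regard a cover as a structure, with group sort $\G_*$, field $\F$, and the restrictions of the $j_n$.

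For example, $\HH$ is a cover over $\C$, since two of its points give isogenous curves exactly when they lie in one $\G$-orbit.
\epk

\bpk\label{models} {\bf Proposition.} {\em Every cover is a model of $\Sigma$. Every model of $\Sigma$ is isomorphic to a cover over its field $\F$, for a suitable embedding $\bar\Q\subseteq\F$.}

{\bf Proof.} Let $\U$ be a cover, and choose a fixed point $u_K\in\U$ of each $e_K$. By \ref{fix}, $u_K$ lies in $\tG\tau_K$ and has stabiliser $K^\times$. So the special points of $\U$ form the orbits $\G u_K$, and $g\tau_K\mapsto gu_K$ is an isomorphism between the $\G$-sets of special points of $\HH$ and of $\U$. All other points have stabiliser $\ZZ$. This proves ($\Sigma$2).

It also shows that the stabiliser in $\tG$ of any point of $\U$ lies in $\G$. As $\U$ is a transversal, we get
\be\label{star}h\in\tG,\quad u\in\U,\quad hu\in\U\quad\Longrightarrow\quad h\in\G.\ee
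Together with (\ref{sa}) and \ref{facts}(b), this gives ($\Sigma$3).

By (\ref{sa}), $\tU_\F=\tGa(m)\U$ for every $m$, which gives ($\Sigma$4). Choosing $m$ with $\tGa(m)\subseteq\tGa(n)\cap g\inv\tGa(n)g$ shows that $j_n(\mathrm{graph}\,g)=C^1_{g,n}$, which gives ($\Sigma$5). Finally, the first condition in ($\Sigma$6) means $v=h^\mu u$, by (\ref{graph}). Then $g=h^\mu$ belongs to $\G$ by (\ref{star}), and has the required graph. The other direction of ($\Sigma$6) is trivial.

\medskip
Conversely, let $\U$ be a model; compare \cite[4.3]{DZ}. Identify its group sort with $\G_*$ and embed $\bar\Q$ in $\F$. By ($\Sigma$4), the $j_n$ define a map $\mathbf i:\U\to\tU_\F$ whose image contains a non-special point.

By ($\Sigma$5) and (\ref{graph}), for each $g\in\G$ there is $\rho(g)\in\tG/\ZZ$ with
$$\mathbf i(gu)=\rho(g)\mathbf i(u)\quad\mbox{for all }u.$$
A non-special point has stabiliser $\ZZ$, so $\rho(g)$ is unique and $\rho$ is a homomorphism. It satisfies the hypotheses of \ref{rigid}, by ($\Sigma$2), ($\Sigma$5), ($\Sigma$3) and \ref{facts}(b). Thus $\rho(g)=g^\mu\ZZ$. By \ref{curves} we can change the embedding of $\bar\Q$ so that $\mu=1$. Then $\mathbf i$ is $\G$-equivariant.

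If $\mathbf i(u)=\mathbf i(v)$, then $v=\gamma u$ for some $\gamma\in\Gamma(3)$. This $\gamma$ fixes $\mathbf i(u)$, so it is central or elliptic, and therefore has finite order. As $\Gamma(3)$ is torsion-free, $u=v$. So we may regard $\U$ as a subset of $\tU_\F$.

It meets every $\tG$-orbit, because $j$ is onto. If $u,v\in\U$ lie in one $\tG$-orbit, then $j(v)=j(gu)$ for some $g\in\G$ by (\ref{sa}), and $v\in\G u$ by ($\Sigma$3). Hence $\U$ is a transversal, and it is a cover by ($\Sigma$2). $\Box$
\epk

\bpk\label{invariant} {\bf The invariant.}
In a cover $\U$, each $e_K$ has a unique fixed point $u_K$. By \ref{fix}, $u_K=x_K\tau_K$ for a unique $x_K\in A_K$. Put
$$x(\U)=(x_K)_K\in\prod_KA_K,$$
and let $\omega(\U)\in\Omega$ be its class. Clearly $x(\HH)=1$.

Every $x\in\prod_KA_K$ comes from a cover over any given $\F$. Take the orbits $\G x_K\tau_K$, together with one arbitrary $\G$-orbit from each non-special $\tG$-orbit.
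\epk

\section{Classification of the models}\label{s5}

\bpk\label{open} {\bf Open image theorems.}
Let $u_1,\ldots,u_m\in\tU_\F$ be non-special points in distinct $\tG$-orbits. Let $\kk\subseteq\F$ contain $\Q\ab$ and all $j(u_i)$. Put $\bar\Gamma=\tGa/\{\pm1\}$. By \ref{facts}, the rule $\sigma u_i=\varrho_i(\sigma)\inv u_i$ defines a continuous homomorphism
$$\varrho=(\varrho_1,\ldots,\varrho_m):\Gal(\bar\kk/\kk)\to\bar\Gamma^m.$$
Up to signs and duality, it is the representation on the Tate modules of elliptic curves over $\kk$ with invariants $j(u_i)$.

\medskip
{\bf Fact.} {\em The image of $\varrho$ is open in each of the following cases:

{\rm(i)} $\kk$ is a finite extension of $\Q\ab$;

{\rm(ii)} $\kk$ is a function field in one variable over an algebraically closed field $\kk_0$ which contains none of the $j(u_i)$.}

\medskip
Case (i) follows from the theorem of Serre \cite{Se}, extended to products using the work of Ribet and Faltings. For non-CM elliptic curves over a number field which are pairwise non-isogenous over $\bar\Q$, the Galois image is open in the group of tuples in $\GL_2(\hat\Z)^m$ with equal determinants. See \cite{Lo} for a proof with an explicit bound.

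Case (ii) is also well known, and we recall the argument. The image is unchanged by extension of the algebraically closed field of constants, so we may take $\kk_0=\C$. The Galois image on the Tate modules is then the closure of a finitely generated monodromy group $M\subseteq\SL_2(\Z)^m$. Each projection of $M$ has finite index, because the $j(u_i)$ are non-constant.

Suppose $M$ is not Zariski dense in $\SL_2^m$. By Goursat's lemma, two of the rational local systems become isomorphic on a finite cover. The homomorphisms between them form a line. By the theorem of the fixed part \cite[4.1]{De2} this line is a Hodge structure of weight $0$, so it has type $(0,0)$. The two curves are then isogenous, a contradiction. So $M$ is Zariski dense, and its closure in $\SL_2(\hat\Z)^m$ is open by strong approximation for finitely generated Zariski dense subgroups \cite[Theorem 5.4]{No}.

\medskip
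We also use that {\em the closed commutator subgroup of an open subgroup of $\bar\Gamma^m$ is open.} This holds because $\SL_2(\Z_p)$ is topologically perfect for $p\ge5$, and $\mathfrak{sl}_2(\Q_p)$ is perfect for every $p$.
\epk

\bpk {\bf Supports.}
Fix a transcendence basis $B$ of $\F$, possibly finite or empty. For $I\subseteq B$ let $\F_I$ be the algebraic closure of $\Q(I)$ in $\F$. Since $\F_I\cap\F_J=\F_{I\cap J}$, for each $u\in\tU_\F$ there is a least $I$ with $j(u)\in\F_I$. This finite set is the {\bf support} of $u$.

Let $\cC_I$ be the set of non-special points with support $I$. It is a union of countably many $\tG$-orbits, and its points take their values in $\F_I$.

Let $L$ be the compositum of all the $K\ab$. For $b\in B$ and non-empty finite $I\subseteq B$ put
$$N_\emptyset=\Gal(\F/L(B)),\qquad N_b=\Gal(\F/\F_{B\setminus\{b\}}(b)),\qquad N_I=\bigcap_{b\in I}N_b.$$
The compact group $N_\emptyset$ fixes all special points and preserves each $\F_I$ and $\cC_I$. Each $N_I$ is a closed normal subgroup of it. Moreover,
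\be\label{triv}N_I\mbox{ fixes }\F_J\mbox{ pointwise whenever }I\not\subseteq J.\ee
\epk

\bpk\label{openI} {\bf Lemma.} {\em Let $u_1,\ldots,u_m\in\cC_I$ lie in distinct $\tG$-orbits, and let $H\subseteq N_\emptyset$ be the subgroup fixing all $j(u_i)$. Then $\varrho(H\cap N_I)$ is open in $\bar\Gamma^m$.}

{\bf Proof.} Suppose $I=\emptyset$, and let $\kk=\Q\ab(j(u_1),\ldots,j(u_m))$. The group $H$ restricts onto $\Gal(\bar\Q/\kk L)$. This contains the commutator subgroup of $\Gal(\bar\Q/\kk)$, because $L/\Q\ab$ is abelian. Now use \ref{open}(i) and the statement on commutators.

Suppose $I\neq\emptyset$. For $b\in I$, no $j(u_i)$ lies in $\F_{B\setminus\{b\}}$. So $\varrho(H\cap N_b)$ is open by \ref{open}(ii). If two closed normal subgroups $N,N'$ of $H$ have open images, then so does $N\cap N'$, since it is compact and contains $[N,N']$. Apply this repeatedly to the groups $H\cap N_b$, $b\in I$. $\Box$
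\epk

\bpk\label{baf} {\bf Lemma.} {\em For any transversals $V,V'$ of $\cC_I$ there is $\nu\in N_I$ with $\nu V=V'$.}

{\bf Proof.} We choose $v_1,v_2,\ldots\in V$, in distinct $\tG$-orbits, and $v'_1,v'_2,\ldots\in V'$, so that the closed sets
$$T_m=\{\nu\in N_I:\nu v_i=v'_i\mbox{ for }i\le m\}$$
are non-empty.

Suppose $\nu\in T_m$, and let $v\in V$ lie in an orbit not yet used. Apply \ref{openI} to $v_1,\ldots,v_m,v$. It gives an $n$ such that for every $\kappa\in\tGa(n)$ some $\nu_\kappa\in N_I$ fixes $v_1,\ldots,v_m$ and sends $v$ to $\kappa v$. By (\ref{sa}) we can choose $\kappa\in\tGa(n)$ with $v':=\kappa\nu v\in V'$. Then $\nu\nu_\kappa$ lies in $T_m$ and sends $v$ to $v'$. So we may take $v_{m+1}=v$ and $v'_{m+1}=v'$.

The same argument with $\nu\inv$ allows us to prescribe $v'_{m+1}$ in any unused orbit. Alternating the two steps, we exhaust the countably many $\G$-orbits of $V$ and of $V'$. By compactness, some $\nu$ lies in all the $T_m$. It commutes with $\G$, so $\nu V=V'$. $\Box$
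\epk

The next proof runs through the finite subsets of a basis, as in the theory of excellence of Shelah and Zilber (see \cite{BV}). Property (\ref{triv}) takes the place of amalgamation.

\bpk\label{unique} {\bf Proposition.} {\em If $\U,\U'$ are covers over $\F$ and $x(\U)=x(\U')$, then $\sigma\U=\U'$ for some $\sigma\in N_\emptyset$.}

{\bf Proof.} Well-order the finite subsets of $B$ as $(I_\alpha)_{\alpha<\delta}$, in order of non-decreasing size. We construct $\sigma_\alpha\in N_\emptyset$ such that
$$\sigma_\alpha(\U\cap\cC_{I_\alpha})=\U'\cap\cC_{I_\alpha},\qquad \sigma_\alpha=\sigma_\beta\mbox{ on }\F_{I_\beta}\mbox{ for all }\beta<\alpha.$$

Let $\alpha\le\delta$, and suppose that $\sigma_\beta$ is constructed for all $\beta<\alpha$. The closed conditions ``$\sigma=\sigma_\beta$ on $\F_{I_\beta}$'' have the finite intersection property. So some $\sigma\in N_\emptyset$ satisfies all of them.

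If $\alpha<\delta$, Lemma \ref{baf} gives $\nu\in N_{I_\alpha}$ carrying the transversal $\sigma(\U\cap\cC_{I_\alpha})$ onto $\U'\cap\cC_{I_\alpha}$. Put $\sigma_\alpha=\nu\sigma$. For $\beta<\alpha$ we have $I_\alpha\not\subseteq I_\beta$, so the earlier conditions are preserved by (\ref{triv}).

If $\alpha=\delta$, then $\sigma$ maps the non-special points of $\U$ onto those of $\U'$. It fixes the special points, and these are the same in both covers. $\Box$
\epk

\bpk\label{class} {\bf Theorem.} {\em Let $\U,\U'$ be covers over fields of the same transcendence degree. The following are equivalent:

{\rm(i)} $\U\cong\U'$;

{\rm(ii)} $\U$ and $\U'$ satisfy the same existential first-order sentences;

{\rm(iii)} $\omega(\U')=\omega(\U)^{\pm1}$.}

{\bf Proof.} Clearly (i) implies (ii).

Assume (ii). The antidiagonal elements of $\Gamma$ are $\pm\sss$. So $u_K$ is defined by the existential formula
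$$\exists g\in\Gamma\ (g\rrr_2=\rrr'_2g\ \ \&\ \ g\rrr'_Du=u).$$
The Galois orbit of any finite tuple of points $j_n(u_K)$ is a finite set defined over $\Q$. By (ii) it contains the corresponding tuple of points $j_n(u'_K)$. By compactness there is $\sigma\in\Gal(\bar\Q/\Q)$ with $j_n(\sigma u_K)=j_n(u'_K)$ for all $n$ and $K$.

Let $\sigma$ act on roots of unity by $\mu$. Then $\sigma u_K=\rrr'_\mu u'_K$, since the two sides agree on $\cR$ and on $\Q\ab$. The left side is fixed by $e_K$, so $e_K^\mu$ fixes $u'_K$. Thus $e_K^\mu$ is a rational matrix, and $\mu=\pm1$.

If $\mu=1$, then $\sigma\in\cG$ and $x'_K=\sigma x_K$ for all $K$. If $\mu=-1$, then $\mathsf c\sigma\in\cG$, and (\ref{conj}) gives $(x'_K)\inv=\mathsf c\sigma x_K$ for all $K$. This proves (iii).

Assume (iii), and identify the two fields over $\bar\Q$. If $\sigma\in\Aut\,\F$ acts on roots of unity by $\mu=\pm1$, then the maps
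$$u\mapsto\rrr'_\mu\sigma u,\qquad g\mapsto g^\mu,\qquad a\mapsto\sigma a$$
on the three sorts form an isomorphism from $\U$ to the cover $\rrr'_\mu\sigma\U$. When $\sigma$ extends $\mathsf c$, this inverts $x(\U)$, by (\ref{conj}). When $\sigma$ extends an element of $\cG$, it multiplies $x(\U)$ by the image of that element. So we may assume $x(\U)=x(\U')$, and (i) follows from \ref{unique}. $\Box$

\medskip
Together with \ref{models} and \ref{invariant}, this proves part B of the Main Theorem.
\epk

\section{The group of invariants}\label{s6}

\bpk {\bf Relations.}
The Pontryagin dual $\hat\Omega$ is a countable torsion group. Its elements are the families $\chi=(\chi_K)$ of continuous characters $\chi_K:A_K\to\Q/\Z$, almost all zero, such that
\be\label{rel}\sum_K\chi_K(g)=0\quad\mbox{for all }g\in\cG.\ee

Index the imaginary quadratic fields by finite sets $J$ of primes, putting $K_J=\Q\big(\sqrt{-\prod_{p\in J}p}\,\big)$. If $\psi_p$ is the quadratic character of $\Q(\sqrt p)$, then the character of $K_J$ is
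$$\varepsilon_J=\varepsilon_\emptyset\prod_{p\in J}\psi_p.$$

In the free abelian group on symbols $[J]$, the elements
$$y_I=\sum_{J\subseteq I}(-1)^{|J|}[J]$$
form a second basis. For $\chi\in\hat\Omega$ and $g\in\cG$, define $b_I(\chi,g)\in\Q/\Z$ by
$$\sum_J\chi_J(g)\,[J]=\sum_Ib_I(\chi,g)\,y_I.$$
The maps $b_I(\cdot,g)$ are homomorphisms, and together they separate the elements of $\hat\Omega$.
\epk

\bpk\label{bound} {\bf Lemma.} {\em We have $2^{|I|}b_I(\chi,g)=0$. Consequently, $\hat\Omega$ is a direct sum of cyclic $2$-groups.}

{\bf Proof.} Apply (\ref{rel}) to $\sigma g\sigma\inv$, where $\sigma\in\Gal(\bar\Q/\Q)$. By (\ref{conj}),
$$0=\sum_J\varepsilon_J(\sigma)\chi_J(g)=\varepsilon_\emptyset(\sigma)\sum_Ib_I(\chi,g)\prod_{p\in I}(1-\psi_p(\sigma)).$$
Given a finite set $I_0$, choose $\sigma$ with $\psi_p(\sigma)=-1$ exactly for $p\in I_0$. Then $\sum_{I\subseteq I_0}2^{|I|}b_I(\chi,g)=0$. The first assertion follows by induction on $|I_0|$.

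So the torsion group $\hat\Omega$ embeds in a product of finite $2$-groups. It is therefore a $2$-group with $\bigcap_k2^k\hat\Omega=0$. By Pr\"ufer's theorem, a countable abelian group with these properties is a direct sum of cyclic groups. $\Box$
\epk

We now construct relations of every $2$-power order. They are alternating sums over a cube of quadratic fields, a device familiar from Smith's work on class groups \cite{Sm}.

\bpk\label{cube} {\bf Lemma.} {\em Let $k\ge1$, let $I$ be a set of $k+1$ primes, and let $p\in I$. There are $\chi\in\hat\Omega$ and $g\in\cG$ such that $\chi_J=0$ for $J\not\subseteq I$, and}
$$2^k\chi=0,\qquad b_{I\setminus\{p\}}(\chi,g)=2^{-k}.$$

{\bf Proof.} Let $\kk\subset\Q\ab$ be generated by $i$, the $2^k$-th roots of unity, and the square roots of the primes in $I$. Choose a prime $\ell$, necessarily odd, which splits completely in $\kk$, and a prime $\lambda$ of $\kk$ above it. Choose $\alpha\in\kk$ with valuation $1$ at $\lambda$ and $0$ at the other primes above $\ell$. Let
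$$\theta:\Gal(\bar\Q/\kk)\to2^{-k}\Z/\Z$$
be the Kummer character of $\alpha^{1/2^k}$. It is totally ramified at $\lambda$ and unramified at the other primes above $\ell$. So there is $h$ in an inertia group above $\lambda$ such that, for $\sigma\in\Gal(\bar\Q/\Q)$,
\be\label{inertia}\theta(\sigma\inv h\sigma)=\begin{cases}2^{-k}&\mbox{if }\sigma|_\kk=1,\\0&\mbox{otherwise.}\end{cases}\ee

For $J\subseteq I$, compose $(-1)^{|J|}\theta$ with the transfer from $\Gal(\bar\Q/K_J)$ to $\Gal(\bar\Q/\kk)$. This gives a character $\chi_J$ of $\Gal(K_J\ab/K_J)$, and by restriction a character of $A_{K_J}$. For $w\in\Gal(\bar\Q/\kk)$ we have
$$\chi_J(w)=(-1)^{|J|}\sum_{\sigma\in\Gal(\kk/K_J)}\theta(\sigma\inv w\sigma),$$
where the terms do not depend on the lifts of the $\sigma$.

For $\sigma\in\Gal(\kk/\Q)$, the coefficient of $\theta(\sigma\inv w\sigma)$ in $\sum_J\chi_J(w)$ is the integer
$$\sum_{J\subseteq I}(-1)^{|J|}\,\frac{1+\varepsilon_J(\sigma)}2=\frac{\varepsilon_\emptyset(\sigma)}2\prod_{p'\in I}(1-\psi_{p'}(\sigma))\in\{0,\pm2^k\}.$$
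So $\chi=(\chi_J)_{J\subseteq I}$ satisfies (\ref{rel}), and clearly $2^k\chi=0$.

Choose $\gamma\in\Gal(\bar\Q/\Q)$ which changes the signs of $i$ and $\sqrt p$ and fixes the square roots of the other primes in $I$. For $J\subseteq I$, it fixes $K_J$ exactly when $p\in J$. By (\ref{inertia}), $\chi_J(h)=(-1)^{|J|}2^{-k}$. Also by (\ref{inertia}), $\chi_J(\gamma h\gamma\inv)$ has this same value if $p\in J$, and is $0$ otherwise. Hence the commutator $g=h\gamma h\inv\gamma\inv\in\cG$ satisfies
$$\sum_J\chi_J(g)[J]=2^{-k}y_{I\setminus\{p\}}.\qquad\Box$$
\epk

\bpk\label{structure} {\bf Theorem.} $\ \Omega\cong\prod_{k\ge1}(\Z/2^k\Z)^\N$.

{\bf Proof.} Fix $k,m\ge1$, and take disjoint sets $I_1,\ldots,I_m$ of $k+1$ primes each. For $s\le m$, choose $p_s\in I_s$, and let $\chi^{(s)},g_s$ be given by \ref{cube}. By \ref{bound} we have homomorphisms
$$\pi_s=b_{I_s\setminus\{p_s\}}(\cdot,g_s):\hat\Omega\to2^{-k}\Z/\Z,$$
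and $\pi_s(\chi^{(s)})=2^{-k}$. For $t\ne s$ we have $\pi_s(\chi^{(t)})=0$, because $I_s\setminus\{p_s\}$ is not contained in $I_t$. So the $\chi^{(s)}$ generate a direct summand $(\Z/2^k\Z)^m$ of $\hat\Omega$.

In a decomposition of $\hat\Omega$ into cyclic groups, the number of summands of order $2^k$ is the dimension of $(2^{k-1}\hat\Omega)[2]/(2^k\hat\Omega)[2]$. This dimension is additive on direct sums, so it is at least $m$ for every $m$. Since $\hat\Omega$ is countable, it has exactly $\aleph_0$ summands of each order $2^k$. Now take duals. $\Box$

\medskip
In particular, $\Omega$ contains exactly $2^{\aleph_0}$ pairs $\{\omega,\omega\inv\}$. With part B, this proves part C of the Main Theorem.
\epk

\section{Positivity and categoricity}\label{s7}

\bpk\label{pos} {\bf The scheme $\Pos$.}
Call a non-zero $f\in\cR_n^{\otimes m}$ {\bf positive} if all coefficients of its expansion in $q_1^{1/n},\ldots,q_m^{1/n}$ are non-negative. For each such $f$, the scheme $\Pos$ contains the sentence
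$$\forall\bar u\ \forall\bar g\ \Big(\bigwedge_{i\le m}(g_i\rrr_2=\rrr'_2g_i\ \&\ g_iu_i=u_i)\ \to\ f(j_n(u_1),\ldots,j_n(u_m))\ne0\Big).$$

An antidiagonal element of $\G$ has its fixed point in $\HH$ on the imaginary axis. There $q^{1/n}$ is a positive real number, and the expansion of $f$ converges to a positive number. So $\HH$ satisfies $\Pos$.

For the converse we use only polynomials with non-negative coefficients in the partition generating functions
$$P_a(\tau)=q^{-(a^2-a+1/6)/2}\prod_{l\in\Z}\big(1-q^{|l+a|}\big)\inv,\qquad a\in\Q,\ 0<a<1.$$
Here $-1/P_a$ is the Siegel function with index $(a,0)$. It is a modular unit of level $12N^2$, where $N$ is the denominator of $a$ \cite[Ch.~2, \S1]{KL}. So $P_a$ is a unit of $\cR$, and it is visibly positive.

For $0<a<b\le1/2$ put
$$W_{a,b}=\frac{P_a^2P_b^2}{P_{a+b}P_{b-a}}.$$
Let $\sigma$ denote, in this paragraph only, the Weierstrass function. Substituting its product expansion into
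$\wp(z)-\wp(w)=\sigma(w+z)\sigma(w-z)/(\sigma(z)^2\sigma(w)^2)$ gives
$$\wp(a\tau)-\wp(b\tau)=(2\pi i)^2\eta(\tau)^4\,W_{a,b}(\tau),$$
where $\eta$ is Dedekind's function. Hence, in the fraction field of $\cO$,
\be\label{wp}\frac{f_{(a,0)}-f_{(b,0)}}{f_{(1/3,0)}-f_{(1/2,0)}}=\frac{W_{a,b}}{W_{1/3,1/2}}.\ee
\epk

The following lemma belongs to Harrison's theory of infinite primes of fields \cite{Ha}. We include a proof.

\bpk\label{harrison} {\bf Lemma.} {\em Let $(\alpha_i)$ be a family in $\bar\Q$ at which no non-zero polynomial with non-negative rational coefficients vanishes. Then some $\sigma\in\Gal(\bar\Q/\Q)$ sends every $\alpha_i$ to a positive real number.}

{\bf Proof.} By compactness we may assume that the family is $\alpha_1,\ldots,\alpha_m$. These numbers are non-zero. Let $\kk$ be the number field they generate. The monomials in the $\alpha_i$ span the real vector space $\kk\otimes_\Q\R$.

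Their convex hull does not contain $0$. Indeed, a system of rational linear equations with a non-negative real solution has a non-negative rational one, and this would contradict the hypothesis. So the cone of linear forms on $\kk\otimes\R$ which are non-negative on all monomials is non-zero. It is closed and convex, and contains no line.

The commuting invertible operators $\lambda\mapsto\lambda(\alpha_i\,\cdot)$ preserve this cone. Brouwer's theorem, applied to a compact base of the cone, gives an eigenvector of the first operator in the cone, with eigenvalue $r_1>0$. Intersect the cone with this eigenspace and repeat with the next operator. We obtain $\lambda\ne0$ and $r_1,\ldots,r_m>0$ with $\lambda(\alpha_i\,\cdot)=r_i\lambda$ for all $i$.

Then $\lambda(Q(\bar\alpha)\,\cdot)=Q(\bar r)\lambda$ for every rational polynomial $Q$. So $\alpha_i\mapsto r_i$ defines an embedding $\kk\to\R$, which we extend to $\sigma$. $\Box$
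\epk

The next lemma recognises the upper half-plane inside the projective limit.

\bpk\label{leaf} {\bf Lemma.} {\em Let $u\in\mathrm S_\C$. Suppose that $P_a(u)$ and $P_a(\sss u)$ are positive real numbers for all $a$. Then $u\in\HH\cup\rrr'_{-1}\HH$.}

{\bf Proof.} By \ref{facts}(a),(b), $u=\kappa\tau$ for some $\kappa\in\GL_2(\hat\Z)$ and $\tau\in\HH$. Let $\Lambda=\Z\tau+\Z$. The first row $(\kappa_1,\kappa_2)$ of $\kappa$ defines an injective homomorphism
$$\varphi:\Q/\Z\to\C/\Lambda,\qquad \varphi(a)=(a\kappa_1)\tau+a\kappa_2.$$
Apply $\kappa$ to (\ref{wp}) and evaluate at $\tau$. For $0<a<b\le1/2$ this gives
$$\frac{\wp(\varphi(a))-\wp(\varphi(b))}{\wp(\varphi(1/3))-\wp(\varphi(1/2))}=\frac{W_{a,b}(u)}{W_{1/3,1/2}(u)}>0.$$
So $\wp(\varphi(a))$ moves monotonically along a real line in $\C$ as $a$ decreases to $0$. It therefore has a limit in $\mathbf P^1(\C)$, say $\wp(z)$ with $z\in\C/\Lambda$.

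Every accumulation point of $\varphi(a)$, as $a\to0^+$, is $z$ or $-z$. There is at least one, and the set of accumulation points is closed under multiplication by $2$ and by $3$. Hence $2z,3z\in\{\pm z\}$. If $2z=z$ then $z=0$. If $2z=-z$ then $\pm z=3z=0$. In both cases $\varphi(a)\to0$ as $a\to0$ in the real topology.

For small rational $a$, lift $\varphi(a)$ to the unique small complex number above it. The lift is additive near $0$, so it has the form $a\mapsto aw$ for some $w\in\C$. It follows that $\varphi(a)=aw\bmod\Lambda$ for all $a\in\Q$. Taking $a=1$ shows that $w=n_1\tau+n_2$ with $n_1,n_2\in\Z$. Then $a\kappa_i=an_i$ in $\Q/\Z$ for all $a$, so $(\kappa_1,\kappa_2)=(n_1,n_2)$.

The same argument for $\sss u=\sss\kappa\tau$ shows that the second row of $\kappa$ is integral. Thus $\kappa\in\GL_2(\Z)=\Gamma\cup\rrr'_{-1}\Gamma$. $\Box$
\epk

\bpk\label{cat} {\bf Theorem.} {\em A cover $\U$ satisfies $\Pos$ if and only if $\omega(\U)=1$. Hence $\Sigma\,\&\,\Pos$ has exactly one model of each transcendence degree.}

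{\bf Proof.} Suppose $\omega(\U)=1$. After applying a field automorphism over $\Q\ab$, we may assume $x(\U)=1$. Then $\U$ and $\HH$ have the same special points. Imaginary points are special, so $\Pos$ passes from $\HH$ to $\U$.

Conversely, suppose $\U$ satisfies $\Pos$. The points $u_K$ and $\sss u_K$ are imaginary, since $e_K$ and $\sss e_K\sss\inv$ are antidiagonal. If $Q$ is a non-zero polynomial with non-negative rational coefficients, then $Q(P_{a_1}(\tau_1),\ldots,P_{a_m}(\tau_m))$ is a positive function. So \ref{harrison} applies to the family of all the algebraic numbers $P_a(u_K)$ and $P_a(\sss u_K)$. Let $\sigma$ make them all positive.

By \ref{leaf}, $\sigma u_K\in\HH\cup\rrr'_{-1}\HH$ for every $K$. In particular, $\sigma$ acts on $\Q\ab$ as the identity or as $\mathsf c$. The automorphism $\mathsf c\sigma$ also makes the family positive, so we may assume $\sigma\in\cG$.

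Then $\sigma u_K$ lies in $\HH$ and is fixed by $e_K$, so $\sigma u_K=\tau_K$. Thus $x(\U)$ is the image of $\sigma\inv$, and $\omega(\U)=1$. The last assertion follows from \ref{models}, \ref{invariant} and \ref{class}. $\Box$

\medskip
This is part A of the Main Theorem. It remains to prove part D.
\epk

\bpk\label{level} {\bf Proposition.} {\em Let $\U$ be a cover over $\F$ and let $n\ge1$. There are $2^{\aleph_0}$ pairwise non-isomorphic covers over $\F$ which become isomorphic to $\U$ when the symbols $j_m$ with $m\nmid n$ are omitted.}

{\bf Proof.} Let $\ell\equiv3\bmod4$ be a prime not dividing $n$. Put $K=\Q(\sqrt{-\ell})$ and $\beta=(-\ell)^{1/4}$. Then $\beta$ lies in both $\Q(i)\ab$ and $K\ab$, and $\beta^2\in\Q\ab$. So
$$\theta_\ell(x)=\frac{x_{\Q(i)}(\beta)}{\beta}\cdot\frac{x_K(\beta)}{\beta}\in\{\pm1\}$$
defines a character which is trivial on the image of $\cG$, that is, a character of $\Omega$. By \ref{class}, $\theta_\ell(\omega(\U))$ depends only on the isomorphism class of $\U$.

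Let $z_\ell$ be the scalar matrix equal to $-1$ at $\ell$ and to $1$ at all other primes. It is central and lies in $\tGa(n)$. The automorphism $[z_\ell,K]$ multiplies $\beta$ by the Hilbert symbol $(-1,\sqrt{-\ell})$ of $\Q_\ell(\sqrt{-\ell})$. This symbol is $-1$, because $\sqrt{-\ell}$ is a uniformiser and $-1$ is not a square modulo $\ell$.

Given any set $X$ of such primes, form a cover $\U_X$ from $\U$ by multiplying the orbit $\G u_{\Q(\sqrt{-\ell})}$ by $z_\ell$ for each $\ell\in X$. The resulting bijection $\U\to\U_X$ commutes with $\G$ and with $j_m$ for $m\mid n$. By \ref{facts}(d), $\theta_\ell$ takes different values on $\U$ and $\U_X$ exactly when $\ell\in X$. So the covers $\U_X$ are pairwise non-isomorphic. $\Box$
\epk

\bpk\label{arity} {\bf Proposition.} {\em For every $r\ge1$ and every $\F$, there are $2^{\aleph_0}$ pairwise non-isomorphic covers over $\F$ which satisfy all instances of $\Pos$ with $m\le r$.}

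{\bf Proof.} Let $S$ be a set of at most $r$ imaginary quadratic fields, and let $H$ be the image of $\cG$ in $\prod_{K\in S}A_K$. We claim that $H$ contains all $2^{r-1}$-th powers; compare \cite{Ku}.

The group $H$ projects onto each factor and is stable under conjugation by $\Gal(\bar\Q/\Q)$. For $K\ne K'$, choose $\sigma$ with $\varepsilon_K(\sigma)=1$ and $\varepsilon_{K'}(\sigma)=-1$. By (\ref{conj}), the map $h\mapsto h\cdot\sigma h\sigma\inv$ squares the $K$-coordinate, kills the $K'$-coordinate, and keeps trivial coordinates trivial. Applying one such map for each $K'\in S\setminus\{K\}$ shows that $H$ contains the $2^{r-1}$-th powers in the factor $A_K$. This proves the claim.

Now let $\U$ be a cover for which $x(\U)$ is a $2^{r-1}$-th power. By the claim, any $r$ special points $g_iu_{K_i}$ of $\U$ are the images of the points $g_i\tau_{K_i}\in\HH$ under a single element of $\cG$. So the instances of $\Pos$ with $m\le r$ hold in $\U$.

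By \ref{structure}, the subgroup of $2^{r-1}$-th powers in $\Omega$ has cardinality $2^{\aleph_0}$. The result follows from \ref{invariant} and \ref{class}. $\Box$

\medskip
Propositions \ref{level} and \ref{arity} give part D, and the Main Theorem is proved.
\epk

\end{document}
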